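\documentclass{article}

\title{On a direct proof of the periodicity of\\ geodesic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Bekki's generalization of Lagrange's theorem: for a number field with a rank one (relative) unit group, the geodesic continued fraction of a basis is periodic, and its period gives a unit of infinite order. We attach to each reduced basis a vector of algebraic integers with bounded conjugates. A repetition of this vector produces the period and the unit at once, in the absolute and relative cases alike. The proof does not use ad\`eles, Dirichlet's unit theorem or the finiteness property of Siegel sets. We also prove Bekki's theorems on $\{\infty,p\}$-continued fractions by a direct bound of the same kind.
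\end{abstract}

\tableofcontents

\section{Introduction}
The continued fraction expansion of a real irrational $\alpha$ is governed by its complete quotients $\alpha_k$:
$$\alpha=a_0+\cfrac{1}{a_1+\cfrac{1}{\ddots+\cfrac{1}{\alpha_k}}}=[a_0,\dots,a_{k-1},\alpha_k].$$

\begin{theo}[Lagrange's theorem]\label{lag}
If $\alpha$ is a real quadratic irrational, then the sequence $(\alpha_k)$ is eventually periodic, and a period gives a unit of infinite order in $\Q(\alpha)$.
\end{theo}

There are two standard proofs. The geometric one starts from a unit, deduces that a certain geodesic on the modular curve is closed, and transfers this to the expansion. The arithmetic one rationalizes the denominator, $\alpha_k=(P_k+\sqrt D)/Q_k$, and bounds the integers $P_k$ and $Q_k$. It needs no unit in advance.

Bekki~\cite{bekki} generalized Theorem~\ref{lag} along the geometric route. He considers an extension $F/F'$ of number fields in which $F$ has exactly one more archimedean place than $F'$. The cases are the following.
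\begin{list}{}{}
\item[(a1)] $F'=\Q$, and $F$ is real quadratic, complex cubic or totally imaginary quartic.
\item[(a2)] $F/F'$ is quadratic, $F'$ is totally real, and $F$ has exactly two real places.
\item[(a3)] $F/F'$ is quadratic, $F'$ has exactly one complex place, and $F$ is totally imaginary.
\end{list}
Let $n=[F:\Q]$. A $\Q$-basis $w\in F^n$ defines a geodesic $\varpi$ in $GL_n(\R)/\R^\times O(n)$, called a Heegner object. The geodesic continued fraction algorithm follows $\varpi$ and records matrices $B_k\in SL_n(\Z)$ which keep it reduced. Our purpose is to prove Bekki's main theorem \cite[Theorems 4, 3.3.1 and 3.3.2]{bekki} along the arithmetic route.

In Section~\ref{heeg}, we define $\varpi$ and the group $U$ of (relative) norm one units of the order attached to $w$. In Section~\ref{gcf}, we prove the following.

\begin{theo}[Theorem~\ref{main}]\label{intro-main}
Let $\{(A_k,B_k,\varpi_k)\}_k$, where $\varpi_k=B_k^{-1}\varpi$, be any output of Algorithm~\ref{GCF}.
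\begin{enumerate}[{\rm (i)}]
\item There are $0\le k_0<k_1$ and $\rho>1$ with $\varpi_{k_0}(t)=\varpi_{k_1}(\rho t)$ for all $t>0$.
\item The matrix $B_{k_1}B_{k_0}^{-1}$ multiplies $w$ by a unit $\epsilon\in U$ of infinite order, and $\epsilon$ generates a subgroup of finite index in $U$.
\end{enumerate}
\end{theo}

The idea is to rationalize the denominator of the ``complete quotient'' $v/v_n$, where $v=B_k^{-1}w$, \emph{over $F'$}. That is, we consider
$$q(v):=\frac{N_{F/F'}(v_n)}{v_n}\,v .$$
The parameter of the geodesic cancels from the conjugates of $q(v)$, so $q(v)$ takes only finitely many values. An equality $q(v)=q(v')$ says exactly that $v=\epsilon v'$ with $N_{F/F'}(\epsilon)=1$.

Bekki's statement also identifies $U$ with the group $\Gamma_\varpi$ of all periods of $\varpi$. Our proof of Theorem~\ref{intro-main} does not need this, and we treat it separately in Section~\ref{periodgroup}. The identification requires a small correction: for certain totally imaginary fields, such as $\Q(e^{\pi i/4})$, the group $U$ can have index two in $\Gamma_\varpi$. In all cases $B_{k_1}B_{k_0}^{-1}$ generates a subgroup of finite index in $\Gamma_\varpi$.

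In Section~\ref{pcf}, we prove the $p$-adic companion \cite[Theorems 5, 4.3.1 and 4.4.1]{bekki}. This section is independent of the preceding ones.

\begin{theo}[Theorems~\ref{p-lag} and \ref{p-lag2}]\label{intro-p}
Let $F\subset\Q_p$ be an imaginary quadratic field.
\begin{enumerate}[{\rm (i)}]
\item Every $z\in F$ with $\Im z>0$ has an eventually periodic $\{\infty,p\}$-continued fraction.
\item For the standard generator of $\OO_F$, the expansion is purely periodic, and the least period gives a fundamental norm one $p$-unit.
\end{enumerate}
\end{theo}

Section~\ref{ex} illustrates the vector $q(v)$ on two examples.

\paragraph{Relation to earlier work}
Theorems~\ref{intro-main} and \ref{intro-p} are due to Bekki, and geodesic continued fractions to Lagarias~\cite{lagarias} and Beukers~\cite{beukers}. We compare the proofs and indicate the sources of our ideas.

\subparagraph{Previous proofs}
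In \cite{bekki}, the geodesic is shown to be closed by means of the compactness of the norm one id\`ele class group, with a further argument for the relative case. The finiteness property of Siegel sets transfers this to the algorithm. The description of $\Gamma_\varpi$ then converts the period back into a unit, and Dirichlet's theorem gives the finite index. We bypass these steps. In particular, we neither use nor reprove the compactness of general Heegner objects.

Recently Mezroui~\cite[Section 3]{mezroui} treated the absolute case for Minkowski reduction of ideals. His finiteness proof \cite[Theorem 3.3]{mezroui} also rests on Dirichlet's theorem and the Siegel property. Lukyanenko and Vandehey~\cite{lv} give a geometric proof for other continued fractions, which starts from a given element of the modular group fixing the point.

\subparagraph{Bounds for reduced bases}
Reducing a varying quadratic form, and comparing a product inequality with the integrality of the norm, is Hermite's method \cite{hermite}, carried out for cubic fields by Charve~\cite{charve}. Lemma~\ref{bound} is an instance of it, and we claim no novelty for that estimate. Related bounds underlie the unit algorithms of Voronoi and Buchmann (see \cite{buchmann,schoof}) and Drouin's theorem for another cubic algorithm \cite{drouin}. What we add is the observation that the single vector $q(v)$ turns this estimate into Bekki's theorem, including the relative cases, and that the same estimate controls the running of the algorithm.

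\subparagraph{The $p$-adic expansion}
The lattices $\Lambda_k$ of Section~\ref{pcf} are de Weger's approximation lattices \cite{deweger}, which go back to Mahler~\cite{mahler}. Their periodicity is studied in these papers and by Deanin~\cite{deanin}. We check directly that Bekki's algorithm computes bases of them. This replaces the $p$-geodesics and the fundamental domain for $SL_2(\Z[1/p])$ used in \cite{bekki}.

\section{Preliminaries on Heegner objects and units}\label{heeg}
We write $\OO_F$ for the ring of integers of a number field $F$. Our only source of finiteness is the following fact.
\begin{itemize}
\item[(F)] \emph{Only finitely many elements of $\OO_F$ have all their conjugates bounded by a given constant.}
\end{itemize}
Indeed, their characteristic polynomials have bounded integer coefficients.

\subsection{Definitions}
Let $F/F'$ be as in the introduction, and set $n=[F:\Q]$, $m=[F:F']$ and $\Gamma=SL_n(\Z)$. Choose embeddings $\sigma_1,\dots,\sigma_r:F\to\CC$ representing the archimedean places, so that $\sigma_1$ and $\sigma_2$ lie over the same place of $F'$. Each $\sigma_j$ with $j\ge3$ is then the only place over its restriction to $F'$. Let $n_j=1$ or $2$ according as $\sigma_j$ is real or complex, and put
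$$e_1=1,\qquad e_2=-n_1/n_2,\qquad e_j=0\quad(j\ge3).$$
For any embedding $\sigma:F\to\CC$, put $e_\sigma=e_j$ if $\sigma\in\{\sigma_j,\bar\sigma_j\}$. Then
\begin{equation}\label{balance}
\sum_{\sigma|\kappa}e_\sigma=0\qquad\text{for every embedding }\kappa:F'\to\CC,
\end{equation}
where $\sigma$ runs over the $m$ extensions of $\kappa$. Indeed, if $\kappa$ defines the place below $\sigma_1$, the sum is $n_1e_1+n_2e_2$ for real $\kappa$ and $1-1$ for complex $\kappa$. Otherwise every term vanishes.

For a $\Q$-basis $v={}^t(v_1,\dots,v_n)$ of $F$ and $t>0$, set
$$g_v(t):=\big(t^{e_1}\sigma_1(v)\ \cdots\ t^{e_r}\sigma_r(v)\big)\in GL_n(\R),$$
where a column belonging to a complex place stands for its imaginary and real parts. Since $\sum_j n_je_j=0$, the determinant does not depend on $t$. Clearly $g_{Av}(t)=Ag_v(t)$ for $A\in\Gamma$.

\begin{dfn}
The \emph{Heegner object} of $v$ is the map
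$$\varpi_v:\R_{>0}\to\hh^n:=GL_n(\R)/\R^\times O(n);\qquad t\mapsto[g_v(t)].$$
We fix a basis $w$ and write $\varpi=\varpi_w$.
\end{dfn}

\begin{rmk}
In case (a1), this is Bekki's Heegner object, with his group $T^1$ parametrized by its first coordinate. (For cubic fields, the parameter in \cite[Section 3.3]{bekki} is a positive power of ours. This has no effect on the matrices $B_k$.) In cases (a2) and (a3), it is his $\chi$-component $\varpi^\chi$.
\end{rmk}

\subsection{The unit group attached to $w$}
Let $\mathfrak a=\bigoplus_i\Z w_i$ and $\OO_w=\{x\in F\mid x\mathfrak a\subset\mathfrak a\}\subset\OO_F$. Let $\OO_w^1$ be the group of elements of $\OO_w$ with $N_{F/\Q}(x)=1$. Put $\Gamma_w=\{A\in\Gamma\mid Aw\in Fw\}$. Since the norm of $x$ is the determinant of multiplication by $x$, the rule $Aw=\varphi(A)w$ defines an isomorphism $\varphi:\Gamma_w\to\OO_w^1$. We set
$$U:=\{\epsilon\in\OO_w^1\mid N_{F/F'}(\epsilon)\text{ is a root of unity}\}.$$
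Thus $U=\OO_w^1$ in case (a1). In the other cases, $U/({\rm tor})$ is the group denoted by $(\OO_w^1/({\rm tor}))^\chi$ in \cite{bekki}.

Multiplying $w$ by a positive integer changes none of $\varpi$, $\varphi$ and $U$. \emph{We therefore assume $w\in\OO_F^n$.}

\begin{lem}\label{units}
Let $\epsilon\in\OO_w^1$ and $\rho=|\sigma_1(\epsilon)|$.
\begin{enumerate}[{\rm (i)}]
\item We have $\epsilon\in U$ if and only if $|\sigma_j(\epsilon)|=\rho^{e_j}$ for all $j$.
\item If $\epsilon\in U$, then $\varpi_{\epsilon v}(t)=\varpi_v(\rho t)$ for every basis $v$ and all $t>0$.
\item If $\epsilon\in U$ and $\rho>1$, then $\epsilon$ has infinite order and $\epsilon^\Z$ has finite index in $U$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $\epsilon\in U$, then $|\sigma_j(\epsilon)|^m=|\sigma_j(N_{F/F'}\epsilon)|=1$ for $j\ge3$, and $N_{F/\Q}(\epsilon)=1$ gives the case $j=2$. Conversely, the stated equalities and \eqref{balance} show that all conjugates of $N_{F/F'}(\epsilon)$ have absolute value $1$. By (F), it has only finitely many distinct powers.

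(ii) By (i), multiplication by $\sigma_j(\epsilon)$ is $\rho^{e_j}$ times an orthogonal map of $\R$ or $\CC$.

(iii) Every coset of $\epsilon^\Z$ contains an $\eta$ with $1\le|\sigma_1(\eta)|<\rho$. By (i) and (F), there are only finitely many such $\eta\in U$.
\end{proof}

\section{Geodesic continued fractions}\label{gcf}
\subsection{The algorithm}
Let $b_1,\dots,b_n$ be the rows of $g\in GL_n(\R)$. Orthogonalize them starting from the last row, so that $b_i=b_i^*+\sum_{j>i}x_{ij}b_j^*$, and put $r_i=\|b_i^*\|$. The \emph{LLL-reduced set} $\mathcal L\subset\hh^n$ consists of the classes $[g]$ with
\begin{equation}\label{LLL}
x_{ij}^2\le\tfrac14\quad(i<j),\qquad \tfrac34r_{i+1}^2\le r_i^2+x_{i,i+1}^2r_{i+1}^2\quad(i<n).
\end{equation}
Every lattice in $\R^n$ has a basis satisfying \eqref{LLL} \cite[Section 1]{LLL}. Changing the sign of a row preserves \eqref{LLL}, so $\Gamma\mathcal L=\hh^n$. This is the only result we quote in this section, and it serves only to show that the algorithm can be carried out.

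For $B\in\Gamma$, set
$$I(B):=\{t>0\mid B^{-1}\varpi(t)\in\mathcal L\}.$$
In this notation, \cite[Algorithm 1]{bekki}, with the domain $\mathcal L$ used in Bekki's theorem, reads as follows.

\begin{algo}[Geodesic continued fraction]\label{GCF}~
\begin{list}{}{}
\item[{\it Start}:] Choose $B_0\in\Gamma$ with $1\in I(B_0)$. Let $t_0$ be the supremum of the connected component of $I(B_0)$ containing $1$.
\item[{\it Loop}:] If $t_k=\infty$, stop. Otherwise choose $B_{k+1}\in\Gamma$ such that $I(B_{k+1})$ contains $[t_k,u]$ for some $u>t_k$. Let $t_{k+1}$ be the supremum of the component containing this interval.
\item[{\it Output}:] The matrices $B_k$ and $A_{k+1}=B_k^{-1}B_{k+1}$, and the geodesics $\varpi_k=B_k^{-1}\varpi$.
\end{list}
\end{algo}
The terms with $k<0$ are defined symmetrically and play no role in the theorem. All choices are arbitrary.

\subsection{A bound for reduced bases}
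Set $C:=2^{n(n-1)/4}|\det g_w(1)|$.

\begin{lem}\label{bound}
Let $B\in\Gamma$, $t\in I(B)$ and $v=B^{-1}w$. Then, for every $i$ and every embedding $\sigma$,
$$C^{1-n}\le t^{e_\sigma}|\sigma(v_i)|\le C .$$
\end{lem}
\begin{proof}
The rows $b_i$ of $g_v(t)$ satisfy \eqref{LLL}. Hence $r_{i+1}^2\le2r_i^2$, and
$$\|b_i\|^2\le r_i^2\big(1+\tfrac14(2+\dots+2^{n-i})\big)\le2^{n-i}r_i^2 .$$
Since $\prod_ir_i=|\det g_v(t)|=|\det g_w(1)|$, we obtain the usual inequality $\prod_i\|b_i\|\le C$.

For fixed $i$, each of the $n$ numbers $t^{e_\sigma}|\sigma(v_i)|$ is at most $\|b_i\|$, and their product is $|N_{F/\Q}(v_i)|\ge1$. Thus every row has length at least $1$, and so every row has length at most $C$. This is the upper bound. The lower bound follows because the product of the $n$ numbers is at least $1$.
\end{proof}

\begin{lem}\label{runs}
Each step of Algorithm~\ref{GCF} is possible, the algorithm never stops, $t_k\in I(B_k)$, and $t_k\to\infty$.
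\end{lem}
\begin{proof}
The inner products of the rows of $B^{-1}g_w(t)$ are Laurent polynomials in $t$, since $2e_j\in\Z$. So $x_{ij}$ and $r_i^2$ are rational functions of $t$ without poles on $\R_{>0}$, and $I(B)$ is a finite union of intervals closed in $\R_{>0}$. These are compact, by Lemma~\ref{bound} for $\sigma=\sigma_1$. By Lemma~\ref{bound} and (F), a compact subset of $\R_{>0}$ meets $I(B)$ for only finitely many $B$.

Hence the components of the sets $I(B)$ form a locally finite covering of $\R_{>0}$ by compact intervals. For each $t$, one of them therefore contains some $[t,u]$ with $u>t$. The $t_k$ are strictly increasing right endpoints of these intervals, so they tend to infinity.
\end{proof}

\subsection{Periodicity}
\begin{thm}[Generalized Lagrange's theorem]\label{main}
For every output of Algorithm~\ref{GCF}, there are $0\le k_0<k_1$ and $\rho>1$ with the following properties.
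\begin{enumerate}[{\rm (i)}]
\item $\varpi_{k_0}(t)=\varpi_{k_1}(\rho t)$ for all $t>0$.
\item $B_{k_1}B_{k_0}^{-1}\in\Gamma_w$, and $\epsilon=\varphi(B_{k_1}B_{k_0}^{-1})$ satisfies $N_{F/F'}(\epsilon)=1$ and $|\sigma_1(\epsilon)|=\rho$. It has infinite order and generates a subgroup of finite index in $U$.
\end{enumerate}
\end{thm}
\begin{proof}
For $v=v^{(k)}:=B_k^{-1}w$, consider
$$q(v)=\frac{N_{F/F'}(v_n)}{v_n}\,v\in F^n .$$
An embedding $\sigma$ sends the $i$-th entry of $q(v)$ to
$$\sigma(v_i)\prod_{\tau}\tau(v_n),$$
where $\tau$ runs over the $m-1$ other embeddings which agree with $\sigma$ on $F'$. This is an algebraic integer. By Lemma~\ref{bound} at $t=t_k$, its absolute value is at most $C^m$, because the powers of $t$ cancel by \eqref{balance}. By (F), the vector $q(v^{(k)})$ takes only finitely many values, and so it takes one value infinitely often.

Moreover, $|\sigma_1(v^{(k)}_n)|\le C/t_k\to0$. We can therefore choose $k_0<k_1$ such that
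$$q(v^{(k_0)})=q(v^{(k_1)})\quad\text{and}\quad\rho:=|\sigma_1(\epsilon)|>1,\qquad\text{where }\epsilon:=v_n^{(k_0)}/v_n^{(k_1)} .$$
Comparing the last entries gives $N_{F/F'}(\epsilon)=1$. Comparing all entries then gives $v^{(k_0)}=\epsilon v^{(k_1)}$, that is, $B_{k_1}B_{k_0}^{-1}w=\epsilon w$. Thus $\epsilon\in U$. Since $\varpi_k=\varpi_{v^{(k)}}$, parts (ii) and (iii) of Lemma~\ref{units} finish the proof.
\end{proof}

\begin{rmk}
The same proof applies, with another constant $C$, to the other domains of \cite[Section 3.2]{bekki}, namely $\mathcal L_\omega$ and the Siegel set $\mathcal S$. They are also defined by polynomial inequalities in $x_{ij}$ and $r_i^2$ which bound $|x_{ij}|$ and $r_{i+1}/r_i$.
\end{rmk}

\subsection{Complement: the period group}\label{periodgroup}
Let $\Gamma_\varpi$ be the group of $A\in\Gamma$ for which there is $\rho>0$ with
\begin{equation}\label{period}
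A\varpi(t)=\varpi(\rho t)\qquad\text{for all }t>0 .
\end{equation}
In cases (a2) and (a3), this is $\Gamma_\varpi(\chi)$ of \cite{bekki}. By Lemma~\ref{units} (ii), it contains $\varphi^{-1}(U)$. Call $F/F'$ \emph{exceptional} if $\sigma_1$ and $\sigma_2$ are complex and $F$ has an automorphism $c$ with $\sigma_j\circ c=\bar\sigma_j$ for $j=1,2$. In case (a1), this means that $F$ is a quartic CM field.

\begin{prop}\label{periods}
If $A\in\Gamma_w$ satisfies \eqref{period}, then $\varphi(A)\in U$ and $|\sigma_1(\varphi(A))|=\rho$. The index of $\varphi^{-1}(U)$ in $\Gamma_\varpi$ is at most two, and it is one unless $F/F'$ is exceptional.
\end{prop}
\begin{proof}
Let $A\in\Gamma$ satisfy \eqref{period}, and put $v=Aw$. The matrices $g_v(t)$ and $g_w(\rho t)$ have the same class and the same determinant, so they differ on the right by an element of $O(n)$. Thus, for all row vectors $x\in\R^n$ and all $t>0$,
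\begin{equation}\label{gram}
\sum_j t^{2e_j}|x\sigma_j(v)|^2=\sum_j(\rho t)^{2e_j}|x\sigma_j(w)|^2 .
\end{equation}
Suppose $v=\epsilon w$. Given $j$, choose $x$ with $x\sigma_j(w)=1$ and $x\sigma_i(w)=0$ for $i\ne j$. Then \eqref{gram} gives $|\sigma_j(\epsilon)|=\rho^{e_j}$, and the first assertion follows from Lemma~\ref{units} (i).

In general, since $e_1>0>e_2$ and the other $e_j$ vanish, \eqref{gram} gives $|x\sigma_j(v)|=\rho^{e_j}|x\sigma_j(w)|$ for $j=1,2$. The surjections $x\mapsto x\sigma_j(v)$ and $x\mapsto x\sigma_j(w)$ onto $\R$ or $\CC$ therefore differ by a similarity. So $\sigma_j(v)$ is proportional to $\sigma_j(w)$ or to $\bar\sigma_j(w)$.

If the first alternative holds for $j=1$ or $j=2$, then $v/v_n=w/w_n$, and $A\in\Gamma_w$. Otherwise both places are complex, and the $\Q$-linear bijection $c:w_i/w_n\mapsto v_i/v_n$ satisfies $\sigma_j\circ c=\bar\sigma_j$ for $j=1,2$. It is then an automorphism, so $F/F'$ is exceptional. Finally, a product of two matrices of this second kind preserves the line $\CC\sigma_1(w)$, and hence lies in $\Gamma_w$.
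\end{proof}

Now let $k_0,k_1$ and $\rho>1$ be \emph{any} triple satisfying Theorem~\ref{main} (i). Then $A=B_{k_1}B_{k_0}^{-1}$ satisfies \eqref{period}. If $F/F'$ is not exceptional, it follows that $\varphi(A)$ is an element of $U$ with $|\sigma_1(\varphi(A))|=\rho$. In the exceptional case, the same holds for $A^2$ and $\rho^2$. By Lemma~\ref{units} (iii), $A$ always generates a subgroup of finite index in $\Gamma_\varpi$.

\begin{rmk}
Index two does occur. Let $\zeta=e^{\pi i/4}$, $F=\Q(\zeta)$, $F'=\Q$ and $w={}^t(\zeta^3,\zeta^2,\zeta,1)$. Then $\bar w={}^t(-\zeta,-\zeta^2,-\zeta^3,1)=Aw$ for a signed permutation matrix $A$ of determinant $1$. This $A$ fixes $\varpi$ pointwise and does not lie in $\Gamma_w$. So the equality $\Gamma_\varpi=\Gamma_w$ of \cite[Corollary 2.3.4]{bekki} needs the exception above. The reason is that an element of $O(2)$ may be a reflection.
\end{rmk}

\section{$\{\infty,p\}$-continued fractions}\label{pcf}
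\subsection{The algorithm and its lattices}
Fix a prime $p$ and a field isomorphism $\CC\simeq\overline{\Q}_p$. Let $\hh$ be the upper half plane, and let
$$\mathcal D=\{x\in\hh\mid |x|>1,\ -\tfrac12\le\Re x<\tfrac12\}\cup\{x\in\hh\mid |x|=1,\ -\tfrac12\le\Re x\le0\}.$$
We recall that $\mathcal D$ contains exactly one point of each $SL_2(\Z)$-orbit. Equivalently, every lattice in $\CC$ is homothetic to $\Z x+\Z$ for exactly one $x\in\mathcal D$.

\begin{algo}[$\{\infty,p\}$-continued fraction]\label{palgo}
Let $x_1=z\in\hh\cap\Q_p$ and $B_0=I$. For $k\ge1$, proceed as follows.
\begin{enumerate}[(1)]
\item Put $D_k=I$ if $x_k\in\Z_p$, and $D_k=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ otherwise. Then $z_k:=D_kx_k\in\Z_p$.
\item Let $a_k\in\{0,\dots,p^2-1\}$ be congruent to $z_k$ modulo $p^2$, and put $P_k=p^{-1}\left(\begin{smallmatrix}1&-a_k\\0&p^2\end{smallmatrix}\right)$.
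\item Take $Q_k\in SL_2(\Z)$ with $x_{k+1}:=Q_kP_kz_k\in\mathcal D$, and put $B_k^{-1}=Q_kP_kD_kB_{k-1}^{-1}$.
\end{enumerate}
\end{algo}
This is \cite[Algorithm 3]{bekki}, where $Q_k$ is specified by nearest integer steps. Our arguments apply to any choice of $Q_k$. The point $x_k$ determines $x_{k+1}$ and all of Bekki's digits in the $k$-th loop, so periodicity of $(x_k)$ gives periodicity of the expansion.

\begin{lem}\label{lattice}
Let $z\in\hh\cap\Z_p$ and $\Lambda_k:=(\Z z+\Z)\cap p^{2k}\Z_p$. For $k\ge0$, the entries of $p^kB_k^{-1}\,{}^t(z,1)$ form a $\Z$-basis of $\Lambda_k$, and their ratio is $x_{k+1}$.
\end{lem}
\begin{proof}
The ratio is $B_k^{-1}z=x_{k+1}$ by construction. For the first assertion we use induction, the case $k=0$ being clear. Applying $D_k$ to the basis of $\Lambda_{k-1}$ gives a basis of the form $\mu\,{}^t(z_k,1)$. We have $\mu\in p^{2k-2}\Z_p$ and $p^{2k-2}\in\Lambda_{k-1}\subset\mu\Z_p$, so $\mu\Z_p=p^{2k-2}\Z_p$. Therefore
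$$\Lambda_k=\mu\big((\Z z_k+\Z)\cap p^2\Z_p\big)=\mu\big(\Z(z_k-a_k)+\Z p^2\big).$$
Thus $pP_k$ carries $\mu\,{}^t(z_k,1)$ to a basis of $\Lambda_k$, and $Q_k$ carries this to another basis.
\end{proof}

\subsection{Periodicity, $p$-units and ideal classes}
\begin{thm}\label{p-lag}
If $z\in\hh\cap\Q_p$ is imaginary quadratic, then $(x_k)$ is eventually periodic.
\end{thm}
\begin{proof}
Replacing $z$ by $z_1$ does not change $x_2,x_3,\dots$, so we may assume $z\in\Z_p$. Let $a\neq0$ be the leading coefficient of a quadratic equation for $z$ over $\Z$. Multiplication by $az$ preserves $\Z z+\Z$ and $p^{2k}\Z_p$. Hence it preserves $\Lambda_k$ and the homothetic lattice $\Z x_{k+1}+\Z$. In particular,
$$az=b\,x_{k+1}+c\qquad\text{with }b,c\in\Z,\ b\ne0 .$$
For $k\ge1$ we have $\Im x_{k+1}\ge\sqrt3/2$ and $|\Re x_{k+1}|\le1/2$. Taking imaginary parts bounds $b$, and taking real parts then bounds $c$. So $(x_k)$ takes only finitely many values.
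\end{proof}

Now let $F=\Q(\sqrt{-d})\subset\Q_p$, with $d>0$ square free. Put $\theta=(-1+\sqrt{-d})/2$ if $d\equiv3\bmod4$, and $\theta=\sqrt{-d}$ otherwise. Then $\theta\in\mathcal D\cap\Z_p$ and $\OO_F=\Z\theta+\Z$. The prime $p$ splits as $\pp\bar\pp$, where $\pp=\OO_F\cap p\Z_p$.

\begin{thm}\label{p-lag2}
Apply Algorithm~\ref{palgo} to $z=\theta$.
\begin{enumerate}[{\rm (i)}]
\item The sequence $(x_k)$ is purely periodic. Its least period $N$ is the order of the ideal class $[\pp]^2$.
\item Let $(s_N,t_N)$ be the second row of $B_N^{-1}$. Then $\epsilon=s_N\theta+t_N$ generates the group of norm one units of $\OO_F[1/p]$ modulo torsion.
\item The element $u=p^N\epsilon$ generates $\pp^{2N}$, and $p^Ns_N$, $p^Nt_N$ are coprime integers. The order of $[\pp]$ is $N$ if $u$ is a root of unity times a square in $\OO_F$, and $2N$ otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Here $\Lambda_k=\pp^{2k}$, and all $x_k$, including $x_1$, lie in $\mathcal D$. By Lemma~\ref{lattice}, for $k,l\ge0$ we have $x_{k+1}=x_{l+1}$ if and only if $[\pp]^{2k}=[\pp]^{2l}$. Together with Theorem~\ref{p-lag}, this proves (i).

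(ii) Since $x_{N+1}=\theta$, Lemma~\ref{lattice} says that $(u\theta,u)$ is a basis of $\pp^{2N}$, that is, $u\OO_F=\pp^{2N}$. So $\epsilon$ has norm one and generates $(\pp\bar\pp^{-1})^N$. Any norm one unit $\eta$ of $\OO_F[1/p]$ generates $(\pp\bar\pp^{-1})^l$ for some $l\in\Z$. Then $\pp^{2l}=p^l\eta\,\OO_F$ is principal, so $N\mid l$. Hence $\eta\epsilon^{-l/N}$ is a unit of $\OO_F$, which is a root of unity.

(iii) The coordinates of $u$ in the basis $(\theta,1)$ are coprime because no rational prime divides $\pp^{2N}$. By (i), the order of $[\pp]$ is $N$ or $2N$. It is $N$ exactly when $\pp^N=y\OO_F$ for some $y\in\OO_F$, that is, when $u/y^2$ is a unit of $\OO_F$.
\end{proof}

\section{Examples}\label{ex}
We evaluate $q$ on two of the expansions computed in \cite[Section 5.1]{bekki}.

\paragraph{A complex cubic field}
Let $\theta=2^{1/3}$, $F'=\Q$ and $w={}^t(\theta^2,\theta,1)$. The vectors $q(B_k^{-1}w)$ for $k=0,\dots,6$ are
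\begin{gather*}
(\theta^2,\theta,1),\quad(\theta^2-1,\theta,1),\quad(\theta^2-1,\theta-1,1),\quad(\theta^2-\theta,\theta-1,1),\\
-(\theta,1+\theta+\theta^2,1),\quad(1+\theta+\theta^2,\theta,1),\quad(\theta^2,\theta,1).
\end{gather*}
The last entries of $B_0^{-1}w$ and $B_6^{-1}w$ are $1$ and $\theta-1$. The repetition thus gives $\epsilon=1/(\theta-1)=1+\theta+\theta^2$.

\paragraph{A relative quadratic extension}
Let $\theta=2^{1/4}$, $F'=\Q(\sqrt2)$ and $w={}^t(\theta^3,\theta^2,\theta,1)$. The expansion starts at $w$ and reaches $\epsilon^{-1}w$, where $\epsilon=3+2\theta+2\theta^2+2\theta^3$. We have
$$N_{F/F'}(\epsilon)=(3+2\sqrt2)^2-\sqrt2\,(2+2\sqrt2)^2=1,$$
so $q(\epsilon^{-1}w)=q(w)$. On the other hand, $\eta=1+\sqrt2$ lies in $\OO_w^1$ but not in $U$, so it does not give a period. The ratio $v/v_n$ cannot distinguish $\eta w$ from $w$, whereas $q(\eta w)=(3+2\sqrt2)\,q(w)$. This is why $q$ includes the relative norm.

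\end{document}
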